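\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prodef}[thm]{Proposition - Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title[Optimal systolic inequalities]{Optimal systolic inequalities for hyperbolic
surfaces with many boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the global maximum of the systole for infinitely many new topological types of
hyperbolic surfaces, orientable or not, with $n$ cusps or with $n$ geodesic boundary
components of a common length. We first improve Schmutz's inequality whenever the ratio
$N=6|\chi|/n$ is not an integer. We then show that the improved inequality is optimal, for
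every boundary length, when $N=k+1/j$ with $j\geq2$, $k\geq100j$ and $n$ large. The
maximal surfaces are glued from regular right-angled hexagons and one kind of right-angled
octagon. We finish with the orthosystole, the systole of real curves, and the diameter of
closed maximal surfaces.
\end{abstract}

\maketitle
\renewcommand{\contentsname}{Plan of the article}
\tableofcontents

\subsection*{Introduction}
The \emph{systole} of a hyperbolic surface is the least length of a closed geodesic that
does not lie in the boundary. A surface is \emph{maximal} if its systole is the largest
possible for its topological type and its boundary lengths.

Few maximal surfaces are known. Some small types were settled one at a time: genus two by
Jenni \cite{jenni}, several bordered types by Schmutz \cite{schmutz93}, and the
non-orientable surfaces of characteristic $-1$ by Gendulphe \cite{gendulphe}. To our
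knowledge, the known infinite families all come from one inequality of Schmutz
\cite{schmutz94} (see also Adams \cite{adams}). For a surface with $n$ cusps and systole
$s$, it reads
\[
2\cosh(s/4)\leq N,\qquad\text{where }N=6|\chi|/n ,
\]
and it has a counterpart for geodesic boundary. It shows that the principal congruence
covers of the modular surface are maximal. Equality forces $N$ to be an integer. For other
values of $N$, Lakeland and Young \cite{lakeland} proved that the maximal spheres with $7$,
$10$ and $11$ cusps are not arithmetic, without finding them.

We solve the problem here for infinitely many non-integral values of $N$. The answer is
the same for orientable and for non-orientable surfaces.

\begin{thm}\label{main}
Let $j\geq2$ and $k\geq2j$ be integers. Let $X$ be a hyperbolic surface, orientable or
not, with systole $s$ and with $6|\chi|/n=k+1/j$.
\begin{itemize}
\item If $X$ has $n$ cusps, then
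\[
2\cosh(s/4)\leq k-j+1+\sqrt{(j-1)^2+1}.
\]
\item If $X$ is compact with $n$ boundary components of length $b$, then
\[
2\cosh(s/4)\leq\frac{\sinh(b/2)}{\sinh(\tau/2)},
\]
where $(\tau,x,y)$ is the only solution with $\frac b{k+1}<\tau<\frac bk$ of
\begin{equation}\label{system}
\begin{gathered}
b=(k-1)\tau+x=(k+3-2j)\tau+(j-1)y,\\
\tanh(x/2)\tanh(y/2)=\tanh(\tau/2)\tanh\tau .
\end{gathered}
\end{equation}
\end{itemize}
If $k\geq100j$, these inequalities are optimal for every topological type with this ratio,
provided that $n$ is large enough in terms of $k$, $j$ and $b$.
\end{thm}

The upper bounds come from an inequality that holds for all ratios. We state it for cusps.
The version with boundary follows from Lemma~\ref{ortho} and Proposition~\ref{packing}.

\begin{thm}\label{general}
Let $X$ have $n\geq1$ cusps, characteristic $\chi\leq-2$ and systole $s$. Write
$2\cosh(s/4)=k+\theta$ with $k$ an integer and $0<\theta\leq1$. Then
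\[
N\geq k+\frac{\theta+u}{1+u},\qquad\text{where }
u=\frac{t(1-t)}{1+t}\text{ and }t=\min(\theta,\sqrt2-1).
\]
\end{thm}

Replacing $u$ by $0$ gives back Schmutz's inequality. So when $N$ is not an integer, his
bound is missed by a definite amount, however large the surface.

We do not find the maximum for the other fractional parts of $N$, nor for closed surfaces
in general. For closed surfaces we obtain the exact maximum among real curves of infinitely
many types (Corollary~\ref{real}), and we show that maximal surfaces have logarithmic
diameter (Proposition~\ref{diam}).

\subsection*{Conventions}
Surfaces are connected and of finite area, and boundaries are geodesic. An element of the
fundamental group is \emph{peripheral} if it is conjugate into a boundary or cusp
subgroup. An \emph{orthogeodesic} is a geodesic arc orthogonal to the boundary at both
ends. Hyperbolic polygons are right-angled. Their edges are alternately \emph{sides}, which
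lie in the boundary of the surface, and \emph{seams}, which are orthogeodesics. One letter
denotes both an edge and its length. We write $z^+=\max(z,0)$. The trigonometric formulas
we use are in \cite[Chapter~2]{buser}.

\section{Geometry of the hexagons}

Throughout this section we fix $\tau>0$. The \emph{regular hexagon} has three sides of
length $\tau$. The length $d$ of its seams satisfies
\begin{equation}\label{d}
2\sinh(d/2)\sinh(\tau/2)=1,\qquad \tanh(\tau/2)\tanh\tau=1/\cosh d .
\end{equation}

\subsection{Systole and orthogeodesics}
Let $X$ be compact, with all boundary components of length $b$. Take two boundary lines of
the universal cover, at distance $A>0$. Let $T$ and $T'$ be the translations of length $b$
along them, directed by the boundary orientation. For integers $p$ and $q$,
\begin{equation}\label{trace}
\tfrac12\bigl|\tr T^pT'^q\bigr|=
\Bigl|\cosh\tfrac{pb}2\cosh\tfrac{qb}2-\sinh\tfrac{pb}2\sinh\tfrac{qb}2\cosh A\Bigr| .
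\end{equation}

\begin{lem}\label{ortho}
If $\chi(X)\leq-2$, the systole $s$ and any orthogeodesic $A$ satisfy
$\cosh(s/4)\leq\sinh(b/2)\sinh(A/2)$.
\end{lem}

\begin{proof}
For $p=q=1$, the quantity between bars in \eqref{trace} is less than $1$. Since $TT'$ is
hyperbolic, it is less than $-1$. So $T$ and $T'$ generate the group of a pair of pants.
Its third cuff $TT'$ has length $\ell$ with $\cosh(\ell/4)=\sinh(b/2)\sinh(A/2)$. If $TT'$
were peripheral in $X$, this pair of pants would cover $X$, and $\chi(X)$ would be $-1$.
Hence $s\leq\ell$.
\end{proof}

\subsection{The rhombus}
For $\alpha\geq\tau$, define $\psi(\alpha)$ and $\delta(\alpha)$ by
\[
\tanh(\alpha/2)\tanh(\psi(\alpha)/2)=1/\cosh d,\qquad
\delta(\alpha)=3\tau-\alpha-\psi(\alpha).
\]
The function $\psi$ is decreasing, and by \eqref{d} it is an involution of $[\tau,2\tau]$.
Let $\sigma$ be its fixed point. We have $\psi'=-\sinh\psi/\sinh\alpha$. Therefore
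\begin{equation}\label{concave}
\delta(\tau)=0,\quad\text{and $\delta$ is strictly concave and strictly increasing on }
[\tau,\sigma].
\end{equation}

\begin{lem}\label{hexagon}
Consider a hexagon with sides $\alpha\geq\beta\geq\gamma$ and opposite seams
$A,B,C\geq d$. If $\alpha>\tau$, then $\beta\leq\tau$ and
\[
\beta+\gamma\leq\psi(\alpha).
\]
Equality holds in the last inequality if and only if $B=C=d$.
\end{lem}

\begin{proof}
The hexagon formula gives
\begin{align*}
\cosh\beta+\cosh\alpha\cosh\gamma&=\cosh B\,\sinh\alpha\sinh\gamma,\\
\cosh\gamma+\cosh\alpha\cosh\beta&=\cosh C\,\sinh\alpha\sinh\beta .
\end{align*}
Adding, we get
\[
(1+\cosh\alpha)(\cosh\beta+\cosh\gamma)\geq\cosh d\,\sinh\alpha\,(\sinh\beta+\sinh\gamma).
\]
This says that $\coth\frac\alpha2\coth\frac{\beta+\gamma}2\geq\cosh d$, which is the stated
inequality with its equality case. In particular $\beta+\gamma<2\tau$, so $\gamma<\tau$.
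By the second formula, $C$ increases with $\gamma$ and decreases with $\alpha$ and $\beta$.
So $\beta>\tau$ would give $C<d$.
\end{proof}

\begin{prodef}\label{rhombus}
Let $\tau<x\leq\sigma$ and $y=\psi(x)$. There is an octagon with four seams of length $d$
and with sides $x,y,x,y$ in cyclic order. We call it the \emph{rhombus}. In the rhombus,
as in the regular hexagon, the open strips of width $d/2$ erected on the sides lie inside
the polygon and are disjoint.
\end{prodef}

\begin{proof}
In the hexagon with sides $x,y/2,y/2$ we have $B=C$, and the computation above gives
$B=C=d$. Double this hexagon along $A$ to get the rhombus. We have $A>d$, because
$x>\tau>y/2$. The other diagonal is opposite to $y$ in a hexagon with sides $y,x/2,x/2$, so
it is also longer than $d$.

In both polygons the lines carrying the sides are therefore at distance at least $d$ from
one another, and the strips are disjoint. Every point of a seam is within $d/2$ of one of
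its ends. So the strip erected on a side meets no seam except the two adjacent ones, which
bound it.
\end{proof}

We call the hexagon with sides $x,y/2,y/2$ a \emph{half-rhombus}.

\subsection{The Delaunay decomposition}\label{delaunay}
Let $X$ be compact with non-empty boundary, and suppose that all its orthogeodesics have
length at least $d$. The cut locus of $\partial X$ is a graph. The orthogeodesics dual to
its edges cut $X$ into polygons, one for each vertex \cite{bowditch}. Adding diagonals
orthogonal to the boundary, we obtain $2|\chi|$ hexagons.

Lift such a hexagon $H$ to the universal cover. The corresponding vertex of the cut locus
is its \emph{centre}. It lies at a common distance $\rho$ from the three boundary lines,
and it may lie outside $H$.

Let $A$ be a seam of $H$. Its perpendicular bisector passes through the centre. Locate a
point of this bisector by the signed distance $t$ from the foot of $A$ to the projection of
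the point on the boundary line, with $t>0$ on the side of $H$. The height $h(t)$ of the
point above the boundary satisfies
\[
\tanh h(t)=\tanh(A/2)\cosh t .
\]
Let $t_A$ be the coordinate of the centre, so that $h(t_A)=\rho$, and put
$I_A(t)=\int_0^t\sinh h$. We use the following standard facts.
\begin{itemize}
\item[(a)] The side between the seams $B$ and $C$ has length $\alpha=t_B+t_C$. Hence
$t_A=(\beta+\gamma-\alpha)/2$.
\item[(b)] If $t'_A$ is the coordinate attached to the hexagon on the other side of $A$,
then $t_A+t'_A\geq0$. This sum is the length of the projection of the dual edge, and it is
zero for an added diagonal.
\item[(c)] $I_A(t)$ is the signed area of the trirectangle lying under the bisector. Hence
$2I_A(t_A)+2I_B(t_B)+2I_C(t_C)=\operatorname{area}H=\pi$.
\item[(d)] For $t>0$, the acute angle $\omega$ of this trirectangle satisfies
\[
I_A(t)=\tfrac\pi2-\omega,\quad \cos\omega=\sinh(A/2)\sinh t,\quad
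\cosh(A/2)=\cosh h(t)\,\sin\omega .
\]
\end{itemize}

\begin{lem}\label{twotau}
Every side of every hexagon is shorter than $2\tau$.
\end{lem}

\begin{proof}
Since $\tanh(A/2)\cosh t_A<1$, we have
\[
\sinh|t_A|<1/\sinh(A/2)\leq2\sinh(\tau/2)<\sinh\tau .
\]
We conclude with (a).
\end{proof}

Call a seam \emph{obtuse} if $t_A<0$ or $t'_A<0$. Call a hexagon \emph{wide} if one of its
seams is obtuse. A single wide hexagon can have large sides, but this cannot happen on
average.

\begin{pro}\label{wide}
If there are wide hexagons, the mean of $\alpha+\beta+\gamma$ over them is strictly less
than $2\sigma$.
\end{pro}

\begin{proof}
We compare with the trirectangle given by $A=d$ and $t=\sigma/2$. By the definition of
$\sigma$ we have $\sinh(d/2)\sinh(\sigma/2)=1/\sqrt2$. By (d), this trirectangle has angle
$\pi/4$ and area $\pi/4$, and its greatest height $\rho_0$ satisfies
$\cosh\rho_0=\sqrt2\cosh(d/2)$. The mean of $\sinh h$ along its base is
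$\mu=\pi/(2\sigma)$. In particular $\mu<\sinh\rho_0$.

Every wide hexagon has $\rho>\rho_0$. Indeed, suppose $t_A<0$. By (c), one of $I_B(t_B)$
and $I_C(t_C)$ exceeds $\pi/4$. Its angle $\omega$ is less than $\pi/4$, and (d) gives
$\rho>\rho_0$. The hexagon across $A$ has $t'_A\geq|t_A|$, so its radius is at least
$\rho$.

Let $A$ be a non-obtuse seam of a wide hexagon, with $t=t_A>0$. We claim that
\[
\tanh h(vt)\geq\tanh(d/2)\cosh(v\sigma/2)\qquad(0\leq v\leq1).
\]
This is clear if $t\geq\sigma/2$. If $t\leq\sigma/2$, we use the fact that
$\cosh(vt)/\cosh t$ is non-increasing in $t$:
\[
\tanh h(vt)=\tanh\rho\,\frac{\cosh vt}{\cosh t}\geq
\tanh\rho_0\,\frac{\cosh(v\sigma/2)}{\cosh(\sigma/2)}=\tanh(d/2)\cosh(v\sigma/2).
\]
The inequality is strict at $v=1$. Taking the mean over $v$ gives $I_A(t_A)>\mu t_A$.

Now let $A$ be an obtuse seam, with $t_A<0$. The hexagons on its two sides are wide, and
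\[
I_A(t_A)+I_A(t'_A)=\int_{|t_A|}^{t'_A}\sinh h\geq\mu\,(t_A+t'_A),
\]
because $h>\rho_0$ on this interval. The inequality is strict unless $t_A+t'_A=0$.

Add these inequalities over the seams of the $m$ wide hexagons. At least one is strict,
since the coordinates have a positive sum. By (a) and (c) we get
$m\pi>\mu\sum(\alpha+\beta+\gamma)$.
\end{proof}

\subsection{Comments}
The reduction of the systole to a packing problem goes back to Schmutz \cite{schmutz94}.
The packing bound given by the regular hexagon is due to him and to Bavard \cite{bavard}.
The idea of improving a bound of this kind by allowing rhombi is Robinson's, who used it
for $24$ points on the sphere \cite{robinson}. Proposition~\ref{wide} is the analogue for
collars of an area estimate that DeBlois proved for discs \cite{deblois}. The weight used
in the next section is modelled on the rounding functions of integer programming
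\cite{gomory}.

These hexagons also have a meaning in characteristic $-1$. In \cite{gendulphe}, the closed
surfaces of characteristic $-1$ are parametrized by the lengths $A,B,C$ of three disjoint
one-sided geodesics, and $\alpha+\beta+\gamma$ is the length of their canonical oval.

\section{The upper bound}

\subsection{Tiled surfaces}\label{tiled}
Fix $j\geq2$, $k\geq2j$ and $b>0$. We first solve \eqref{system}. The linear equations make
$x$ and $y$ decreasing functions of $\tau$, and they give
\begin{equation}\label{ratio}
2\tau-x=(j-1)(2\tau-y)=(k+1)\tau-b .
\end{equation}
In the last equation of \eqref{system}, the left side therefore decreases with $\tau$,
while the right side increases. At $\tau=b/(k+1)$ we have $x=y=2\tau$, and the left side is
the larger. At $\tau=b/k$ we have $x=\tau$ and $y<2\tau$, and it is the smaller. So there
is exactly one solution in between. It satisfies $y=\psi(x)$ and, by \eqref{ratio},
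\[
\tau<x\leq\sigma\leq y<2\tau .
\]

A surface is \emph{tiled} if it is glued along seams from regular hexagons and rhombi with
these parameters, and if each boundary component is of one of two kinds:
\begin{itemize}
\item \emph{first kind}: $k-1$ sides of length $\tau$ and one of length $x$;
\item \emph{second kind}: $k+3-2j$ sides of length $\tau$ and $j-1$ of length $y$.
\end{itemize}
The order of the sides is free. All boundary components then have length $b$. By
Proposition~\ref{rhombus} the open collar of width $d/2$ is embedded, so the shortest
orthogeodesic has length exactly $d$.

\subsection{An inequality for all topological types}
A boundary component is made of a whole number of sides. If $b$ is not a multiple of
$\tau$, a component with few sides needs a side longer than $\tau$. By
Lemma~\ref{hexagon}, such a side shortens the two others in its hexagon by more than it
gains. The next proposition measures this loss.

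\begin{pro}\label{packing}
Let $\tau>0$ and $b=k\tau+e$, with $k\geq0$ an integer and $0<e\leq\tau$. Put
$u=\delta(\min(\tau+e,\sigma))$. Let $X$ be compact, with $n\geq1$ boundary components of
length at least $b$, and with all orthogeodesics of length at least $d$. Then
\[
\frac{6|\chi|}n\geq k+\frac{e+u}{\tau+u}.
\]
If $\tau$ is given by \eqref{system}, the right side equals $k+1/j$, and equality implies
that $X$ is tiled.
\end{pro}

\begin{proof}
Take the decomposition of \S\ref{delaunay}. Give a side of length $\tau+\varepsilon$ the
weight
\[
1+\frac{\varepsilon+(u/e)\min(\varepsilon^+,e)}{\tau+u}.
\]
We bound the total weight in two ways.

\emph{Along a boundary component.} Suppose first that it has $k+1+r$ sides, with $r\geq0$.
Then $\sum\varepsilon\geq e-(r+1)\tau$. Its weight is at least
\begin{equation}\label{rich}
k+1+r+\frac{e-(r+1)\tau}{\tau+u}=k+\frac{e+u+ru}{\tau+u}.
\end{equation}
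Suppose next that it has $k-r$ sides, with $r\geq0$. Then $\sum\varepsilon\geq e+r\tau$,
and we claim that
\begin{equation}\label{poor}
\sum\min(\varepsilon^+,e)\geq(r+1)e .
\end{equation}
Let $q$ be the number of sides with $\varepsilon\geq e$. The claim is clear if $q>r$.
Otherwise, since $\varepsilon<\tau$ by Lemma~\ref{twotau}, the remaining sides have
$\sum\varepsilon^+\geq e+(r-q)\tau\geq(r+1-q)e$, and the claim follows. The weight is then
at least
\[
k-r+\frac{e+r\tau+(r+1)u}{\tau+u}=k+\frac{e+u}{\tau+u}.
\]
So the total weight is at least $n\bigl(k+\frac{e+u}{\tau+u}\bigr)$.

\emph{In the hexagons.} By Lemma~\ref{hexagon}, only the largest side $\alpha$ can exceed
$\tau$. So the weight of a hexagon is $3-w/(\tau+u)$, where
\[
w=(3\tau-\alpha-\beta-\gamma)-(u/e)\min\bigl((\alpha-\tau)^+,e\bigr).
\]
Consider a hexagon that is not wide. If $\alpha\leq\tau$, then $w\geq0$. If $\alpha>\tau$,
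then (a) and Lemma~\ref{hexagon} give $\alpha\leq\beta+\gamma\leq\psi(\alpha)$. Thus
$\alpha\leq\sigma$, and by \eqref{concave}
\begin{equation}\label{acute}
3\tau-\alpha-\beta-\gamma\geq\delta(\alpha)\geq(u/e)\min(\alpha-\tau,e).
\end{equation}
Again $w\geq0$. If there are wide hexagons, Proposition~\ref{wide} shows that the mean of
$w$ over them is strictly greater than $\delta(\sigma)-u\geq0$. So the total weight is at
most $3\cdot2|\chi|$. This proves the inequality.

\emph{The case of equality.} Let $\tau$ be given by \eqref{system}. Then $e=x-\tau$ and
$u=3\tau-x-y$. We have $e+u=2\tau-y$, and $\tau+u=j(2\tau-y)$ by \eqref{ratio}. The bound
is therefore $k+1/j$.

Suppose it is attained. Then every boundary component has length $b$, no hexagon is wide,
and $w=0$ for each hexagon. If $\alpha\leq\tau$, the hexagon is regular. Otherwise equality
in \eqref{acute} gives $\alpha=x$ and $B=C=d$, so it is a half-rhombus. Only the long seams
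of the half-rhombi exceed $d$, so these are glued in pairs and form rhombi.

For a component with $k+1+r$ sides, equality in \eqref{rich} forces $r=0$ and excludes
sides of length $x$. By \eqref{ratio}, the component is of the second kind. A component
with $k-r$ sides has exactly $r+1$ sides of length $x$, by equality in \eqref{poor}. Then
$e+r\tau=\sum\varepsilon\leq(r+1)e$. Since $e<\tau$, we get $r=0$, and no side is shorter
than $\tau$. The component is of the first kind.
\end{proof}

We can now prove the second inequality of Theorem~\ref{main}. Suppose that
\[
2\cosh(s/4)\geq\sinh(b/2)/\sinh(\tau/2).
\]
By Lemma~\ref{ortho} and \eqref{d}, all orthogeodesics have length at least $d$. By
Proposition~\ref{packing}, $X$ is tiled. So it has an orthogeodesic of length $d$, and
Lemma~\ref{ortho} gives the opposite inequality. This proves the bound. It also shows that
\emph{every surface attaining the bound is tiled}.

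\subsection{Cusps}\label{cusps}
Let $X$ have $n$ cusps. Open them into boundary components of length $b$, keeping the other
Fenchel--Nielsen coordinates fixed. The systole $s_b$ of the new surface tends to $s$ as
$b\to0$.

As $\tau\to0$, we have $\psi(c\tau)/\tau\to2/c$, uniformly for $1\leq c\leq2$. Hence
$\sigma/\tau\to\sqrt2$ and
\[
\delta((1+t)\tau)/\tau\longrightarrow t(1-t)/(1+t).
\]

For Theorem~\ref{general}, define $\tau$ by $2\cosh(s_b/4)=\sinh(b/2)/\sinh(\tau/2)$. Then
$b/\tau\to2\cosh(s/4)$. Proposition~\ref{packing} applies, by Lemma~\ref{ortho}. Its bound
is a continuous function of $b/\tau$ and $\tau$, also where $b/\tau$ is an integer, so we
may pass to the limit.

For Theorem~\ref{main}, take $\tau$ from \eqref{system} and write $b/\tau=k+\theta$, so
that $x=(1+\theta)\tau$. In the limit, \eqref{ratio} becomes
\[
1-\theta=(j-1)\frac{2\theta}{1+\theta},\qquad\text{that is}\qquad
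\theta=\sqrt{(j-1)^2+1}-(j-1).
\]
So the first inequality of the theorem is the limit of the second.

\section{Maximal surfaces}

We keep the notation of \S\ref{tiled} and assume $k\geq9$. Let $s_0$ be the bound of
Theorem~\ref{main}, so that $\cosh(s_0/4)=\sinh(b/2)\sinh(d/2)$.

Let $X$ be tiled, and collapse each boundary component to a point. We obtain a closed
surface $M$, divided into triangles and quadrilaterals. The corners of each quadrilateral
are marked $x,y,x,y$. Cutting the rhombi into half-rhombi gives a triangulation of $M$,
possibly with loops and multiple edges. Its vertices of the first kind have degree $k$, and
those of the second kind have degree $k+1$. Conversely, any closed surface divided in this
way, with vertices of these two kinds, comes from a tiled surface.

\subsection{Tilings of a given topological type}

\begin{pro}\label{exist}
If $k\geq100j$, every topological type with $6|\chi|/n=k+1/j$ carries a tiled surface.
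\end{pro}

\begin{proof}
We have $n=jm$ for an integer $m$, and $6|\chi|=m(kj+1)$. If $j$ is even, then $m$ is even.
So $m(j-1)$ is even in all cases.

Take vertices $v_1,\dots,v_n$. Declare $m$ of them to be of the second kind and the others
of the first kind, and let $k_i\in\{k,k+1\}$ be the degree required at $v_i$. Take
$m(j-1)/2$ quadrilaterals. Attach one corner $x$ to each vertex of the first kind and $j-1$
corners $y$ to each vertex of the second kind. Add the edges $v_iv_{i+1}$, with indices
modulo $n$. Orient the quadrilaterals and choose a cyclic order at each vertex. This leaves
at most $j+1$ gaps at each vertex.

We close up this complex. Along a boundary cycle of $q$ edges, glue a $(q+4)$-gon whose
four extra edges are consecutive and are identified to form a handle. Triangulate this
polygon in zigzag, so that each of its vertices lies in at most three triangles. Each gap
receives at most $15$ corners. We get a closed connected orientable surface. Counting each
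corner $y$ twice, its degrees satisfy
\[
d_i\leq2(j-1)+15(j+1)=17j+13 .
\]
By Euler's formula, $\sum d_i\equiv6n\pmod{12}$.

We now correct the degrees. Suppose first that the required type is orientable. Slit the
edge $v_iv_{i+1}$ and insert a triangle with vertices $v_i,v_i,v_{i+1}$. Cap its free edge,
a loop at $v_i$, by a one-holed torus made of three triangles with all their corners at
$v_i$. This move adds $11$ to the degree of $v_i$ and $1$ to the degree of $v_{i+1}$.
Perform it $t_i$ times, with $1\leq t_i\leq12$ and
\[
t_i-t_{i-1}\equiv d_i-k_i\pmod{12}.
\]
These congruences have a solution, because $\sum k_i=6|\chi|\equiv6n\pmod{12}$ for an
orientable type. The degree of $v_i$ is now congruent to $k_i$ modulo $12$, and it is at
most $17j+157\leq k$. Adding a handle to one of the caps at $v_i$ raises this degree by
$12$ and changes no other. So we can reach $k_i$ exactly.

If the required type is non-orientable, cap the loops by M\"obius bands made of one
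triangle. The move then adds $5$ and $1$, and each further cross-cap adds $6$. The same
argument works modulo $6$, where $\sum d_i$ and $\sum k_i$ both vanish.

In both cases the degrees add up to $6|\chi|$. The tiled surface therefore has the required
characteristic, number of boundary components and orientability.
\end{proof}

\subsection{Geodesics that are contractible in $M$}
A tiled surface may have geodesics shorter than $s_0$. We show that they all survive in
$M$, where a covering can unwrap them.

\begin{pro}\label{planar}
Let $X$ be tiled. A non-peripheral element in the kernel of $\pi_1(X)\to\pi_1(M)$ has
translation length at least $s_0$.
\end{pro}

\begin{proof}
Let $g$ be a shortest such element. Since the degrees exceed $6$, the universal cover of
$M$ is a triangulated plane. The geodesic of $g$ lifts to it as a closed curve, which
follows a closed path without backtracking in the dual graph.

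We claim that this path crosses, one after another, $\deg v-3$ consecutive edges at some
vertex $v$. This is a form of Greendlinger's lemma \cite[Chapter~V]{lyndon}. The path
contains a simple cycle as a subpath. Let $Y$ be the subcomplex spanned by the vertices
that this cycle encloses. It is contractible. The claim is clear if $Y$ is a point.
Otherwise, let $e_v$ and $f_v$ count the edge ends and the corners of $Y$ at $v$. Euler's
formula reads
\[
\sum_{v\in Y}(6-3e_v+2f_v)=6 .
\]
An interior vertex contributes $6-\deg v<0$. A vertex whose link in $Y$ consists of
$c\geq1$ arcs contributes $6-3c-f_v$. So at least two vertices have $c=1$ and $f_v\leq2$.
At each of them the edges outside $Y$ are consecutive and number at least $\deg v-3$, and
the cycle crosses them in a row. The starting point of the cycle interrupts at most one of
these two runs. This proves the claim.

Lift the run to the hyperbolic plane. It is a segment $[p,q]$ of the axis of $g$, shorter
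than one period. It joins two seams issuing from one boundary line $L$. The distance $U$
between the feet of these seams is $b$ minus the length of four sides. At most one of these
sides exceeds $\tau$, and it is shorter than $2\tau$. Since $k\geq9$, their total length is
less than $b/2$ for both kinds of boundary component. So $b/2<U<b$.

Use Fermi coordinates $(z,h)$ along $L$, with $z(p)=0$ and $z(q)=U$. The metric is
$dh^2+\cosh^2h\,dz^2$, and $T\colon z\mapsto z+b$ is a boundary translation. The map
\[
(z,h)\longmapsto\Bigl(-\frac{b-U}{U}\,z,\;h\Bigr)
\]
sends $[p,q]$ to a strictly shorter path from $p$ to $T^{-1}q$. Follow this path by
$T^{-1}[q,gp]$. We see that $T^{-1}g$ has a smaller translation length than $g$. It lies in
the kernel, so it is trivial or peripheral.

As $g$ is not peripheral, it is a product of two non-trivial peripheral elements with
distinct axes. These axes are at distance at least $d$. By \eqref{trace},
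\[
\tfrac12|\tr g|\geq\sinh^2(b/2)\cosh d-\cosh^2(b/2)=\cosh(s_0/2).\qedhere
\]
\end{proof}

\subsection{Coverings of every large degree}

\begin{lem}\label{cover}
Let $M$ be a closed surface with $\chi(M)\leq-2$, and fix finitely many non-contractible
loops in it. For every large $D$, there is a connected covering of degree $D$ in which none
of these loops has a closed lift. It can be chosen non-orientable if $M$ is non-orientable.
\end{lem}

\begin{proof}
The group $\pi_1(M)$ is fully residually free \cite{baumslagG,baumslagB}: any finite set of
non-trivial elements remains non-trivial in some free quotient. Choose a non-abelian free
quotient $F=\langle a_1,\dots,a_r\rangle$ in which our loops survive. They are conjugate to
cyclically reduced words of length at most $\ell$, and we may take $\ell\geq4$. Free groups
are residually $p$-groups for every prime $p$. So $F$ has a finite $2$-group quotient and a
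finite $3$-group quotient whose Cayley graphs $G_2$ and $G_3$ have girth greater than
$\ell$.

Every large $D$ is the number of vertices of a disjoint union of copies of $G_2$ and $G_3$,
with at least one copy of $G_3$. Choose one $a_1$-edge in each copy, and permute the
terminal vertices of these edges cyclically. Each chosen edge lay on a cycle, so the new
graph is connected. It defines a transitive action of $F$ on $D$ points, and hence a
covering of $M$.

Consider a cyclically reduced closed path that uses a new edge. Between two consecutive
passages through new edges, it stays in one copy. There it either joins the two ends of the
deleted edge or makes a non-trivial reduced loop. So it is longer than $\ell$. The girth is
therefore greater than $\ell$, and none of our loops has a closed lift.

Suppose that $M$ is non-orientable and that the covering is orientable. Then the
orientation character factors through $F$, and some $a_i$ reverses orientation. The
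$3$-group is not cyclic, because $\ell\geq4$. So a copy of $G_3$ still contains an
unmodified $a_i$-cycle. This cycle has odd length and gives an orientation-reversing loop
in the covering, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
Let $k\geq100j$ and $N=k+1/j$, and fix the orientability. A type with this ratio and $n$
boundary components exists exactly when $Nn/6$ is an integer which, in the orientable case,
is congruent to $n$ modulo $2$. These values of $n$ are the multiples of some $n_0$.

Let $X_0$ be a tiled surface with $n_0$ boundary components, given by
Proposition~\ref{exist}. The associated closed surface $M_0$ has characteristic
$n_0(1-N/6)\leq-2$. The surface $X_0$ has finitely many non-peripheral closed geodesics
shorter than $s_0$, iterates included. By Proposition~\ref{planar}, none of them is
contractible in $M_0$. Apply Lemma~\ref{cover} to them. For every large $D$ we obtain a
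covering of $X_0$ with the same orientability, with $Dn_0$ boundary components of length
$b$, and with systole at least $s_0$. So the bound is attained.

For cusps, keep the combinatorics of $X_0$ and let $b\to0$. The tiles, marked by the
midpoints of their seams, converge to ideal triangles and ideal quadrilaterals. So $X_0$
converges to a surface with $n_0$ cusps, and the length of each conjugacy class converges.
By \S\ref{cusps}, $s_0$ converges to the bound stated for cusps.
Proposition~\ref{planar} therefore holds in the limit, and we conclude with
Lemma~\ref{cover} as before.\hfill$\square$

\begin{rem}
The orientable maximal surfaces with cusps are not arithmetic. Indeed, if $\Lambda$ is the
bound of the theorem, their systole has trace $\Lambda^2-2$, whose square is irrational. In
a non-cocompact arithmetic Fuchsian group, the squares of the traces are integers.
\end{rem}

\begin{rem}
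The hypothesis $k\geq100j$ is used only in Proposition~\ref{exist}. As soon as $k\geq9$,
one tiled surface yields maximal surfaces for infinitely many $n$. Here is one for $j=2$
and any $k\geq9$. In this case $x=y$, and each vertex needs one corner of a square and
$k-1$ corners of triangles. Write $k-1=3p+r$ with $0\leq r\leq2$, and take a polygon made
of $p$ triangles. Cap one edge by the quotient of a square by its rotation of order $4$.
Cap $r$ other edges by the quotient of a triangle by its rotation of order $3$. Fold each
remaining edge at its midpoint. We get a hyperbolic orbifold with one vertex, and any
surface that covers it finitely is divided as required. So for every $k\geq9$, the
inequality $2\cosh(s/4)\leq k-1+\sqrt2$ is optimal for infinitely many types with
$N=k+1/2$.
\end{rem}

\section{Other metric invariants}

\subsection{The orthosystole}
The \emph{orthosystole} is the least length of an orthogeodesic. Bavard \cite{bavard} found
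its maximum when only the total boundary length is fixed. His extremal surfaces consist of
regular hexagons, so their boundary components cannot all have the same length unless $N$
is an integer. Propositions~\ref{packing} and~\ref{exist} give the following, with no
condition on the size of $n$.

\begin{cor}
Let $6|\chi|/n=k+1/j$ with $j\geq2$ and $k\geq100j$. Among the surfaces of a given such
type with all boundary components of length $b$, the largest orthosystole is the number $d$
given by \eqref{system} and \eqref{d}. It is attained exactly by the tiled surfaces.
\end{cor}

\subsection{The systole of real curves}
A \emph{real curve} is a closed orientable hyperbolic surface $S$ with an
orientation-reversing isometric involution. The fixed geodesics are its \emph{ovals}. Its
type consists of the genus $g$, the number $n$ of ovals, and the orientability of the
quotient.

Let $\tau(b)$ be the solution of \eqref{system}. By continuity, there is a $b_*>0$ with
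\[
2\sinh(\tau(b_*)/2)\sinh(b_*/4)=1,\qquad\text{that is}\qquad d=b_*/2 .
\]

\begin{cor}\label{real}
Let $6(g-1)/n=k+1/j$ with $j\geq2$ and $k\geq100j$. Every real curve of genus $g$ with $n$
ovals has systole at most $b_*$. This value is attained in every such type with $n$ large
enough.
\end{cor}

\begin{proof}
The quotient $X$ of $S$ has $|\chi|=g-1$. Suppose that the systole of $S$ is at least
$b_*$. Then the boundary components of $X$ have length at least $b_*$, and its
orthogeodesics have length at least $b_*/2=d$. By Proposition~\ref{packing}, $X$ is tiled,
so the ovals have length exactly $b_*$.

Conversely, let $X$ be a maximal surface of Theorem~\ref{main} with $b=b_*$, and let $S$ be
the real curve with quotient $X$. Since $\tau/2\leq b/4$, we have $2\sinh^2(b/4)\geq1$.
Hence $\cosh(s_0/4)=2\sinh^2(b/4)\cosh(b/4)\geq\cosh(b/4)$, that is $s_0\geq b$.

A closed geodesic of $S$ that crosses no oval projects to a closed geodesic of $X$, so its
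length is at least $b$. If it crosses the ovals exactly once, it projects to an
orientation-reversing loop, and its length is at least $s_0$. If it crosses them at least
twice, its length is at least $2d=b$.
\end{proof}

\subsection{The diameter of closed maximal surfaces}
Without a symmetry we cannot identify the closed maximal surfaces, but we can bound their
size. The argument follows the switching idea of Erd\H os and Sachs \cite{erdos}. Petri
\cite{petri} used this idea for surfaces whose systoles form a pants decomposition.

\begin{pro}\label{diam}
A closed orientable maximal surface of genus $g$ has diameter at most $6\log(4g-2)$.
\end{pro}

\begin{proof}
Let $s$ be the systole. We use the fact that the shortest geodesics of a maximal surface
cut it into discs \cite{schmutz93}.

Suppose that two shortest geodesics $c_1$ and $c_2$ are at distance greater than $s$. Cut
along both. Some component is bordered by a copy of $c_1$ and by a copy of $c_2$. Glue each
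of these two copies to the remaining copy of the other curve, respecting the orientation.
The new surface is connected and has genus $g$.

A closed geodesic that crosses the two new curves is cut by them into arcs. An arc from
$c_1$ to $c_2$ is longer than $s$. An arc from $c_i$ to itself is longer than $s/2$,
because closing it up along $c_i$ gives a non-contractible loop in the old surface. If
there is only one arc, it joins $c_1$ to $c_2$. So the geodesic is longer than $s$. All
other closed geodesics come from the old surface. The new surface is therefore maximal, and
none of its shortest geodesics crosses the new curves. This is a contradiction.

Any two shortest geodesics are thus at distance at most $s$. By area, an embedded disc has
radius at most $R=\log(4g-2)$. Hence $s\leq2R$, and every point is within $R$ of a shortest
geodesic. The diameter is at most $2R+2s\leq6R$.
\end{proof}

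\end{document}
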